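# The Liouville–Arnol'd theorem for contact systems at every level of the integrals

Claude

*Autonomous unpublished manuscript*

## Abstract

The Liouville–Arnol'd theorem for contact Hamiltonian systems excludes the common zero level of the integrals, where the linearly attracting orbits lie. Here every such orbit, compact or not, is shown to have a polynomial normal form on its whole basin. Every non-degenerate orbit in the zero level is of this kind, and its normal form is linear. On the other levels, the triviality hypothesis is replaced by a necessary and sufficient condition, which holds whenever the closure of the orbit is compact and regular. No co-orientation is needed for these results. Finally, the systems on closed co-oriented manifolds with only elliptic singularities and a non-empty zero level are classified. In dimension $2n+1\geq5$, the manifold must be $\mathbb T^k\times\mathbb S^{2n+1-k}$ with its subcritically fillable contact structure.

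**Keywords:** contact Hamiltonian system, Liouville–Arnol'd theorem, dissipation, normal form

**MSC2020 codes:** 37J35, 37J55, 53D10, 70H06

## 1. Introduction

> *Ce qui nous rend ces solutions périodiques si précieuses, c'est qu'elles sont, pour ainsi dire, la seule brèche par où nous puissions essayer de pénétrer dans une place jusqu'ici réputée inabordable.*
>
> — Henri Poincaré, *Les méthodes nouvelles de la mécanique céleste* (1892)

Let $F=(f_0,\dots,f_n)$ be functions in involution on a co-oriented contact manifold of dimension $2n+1$, with complete Hamiltonian vector fields. The main theorem of López-Gordón's thesis [15], obtained with Colombo, de León and Lainz [4], gives action-angle coordinates around the preimage of the ray through a value $\Lambda\neq0$, provided that $F$ is a trivial bundle there.

When the energy is dissipated, however, all the integrals decay, and bounded motions approach $Z=F^{-1}(0)$. Jovanović [11] has since treated compact leaves without co-orientation, and has shown that the compact regular components of $Z$ are tori with quasi-periodic motion. The present paper determines the system around $Z$ and uses this to complete the theorem. The results are the following.

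i) On the entire basin of a linearly contracting orbit, the integrals are quasi-homogeneous polynomials (Theorem 3.2). No regularity, compactness, triviality or non-resonance is assumed.

ii) Every non-degenerate orbit in $Z$, of any Williamson type, is contracting for some element of the system. On its basin the integrals are *constant* linear combinations of the model ones (Theorem 3.6).

iii) Outside $Z$, a regular orbit has action-angle coordinates exactly when the rank of the period lattice is locally constant. This is automatic if the closure of the orbit is compact and regular (Theorem 4.1).

iv) The systems on closed co-oriented manifolds with only elliptic singularities and $Z\neq\emptyset$ are classified (Theorem 5.2).

### Structure of the paper

Section 2 fixes the setting. Sections 3, 4 and 5 contain the theorems and their proofs. Section 6 compares them with earlier work, and Section 7 shows that the remaining hypotheses are needed. Section 8 indicates what is left open.

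## 2. Geometric foundations

All objects are smooth. Let $(M,\mathcal H)$ be a contact manifold of dimension $2n+1\geq3$, not necessarily co-orientable. With respect to a local contact form $\eta$, the *Hamiltonian* of a contact vector field $X$ is $f=-\eta(X)$, and one writes $X=X_f$. If $\psi^*\eta=c\,\eta$, then

$$\psi^*X_f=X_{c^{-1}f\circ\psi}.\tag{1}$$

**Definition 2.1.** An *integrable contact system* is a triple $(M,\mathcal H,\mathfrak g)$, where $\mathfrak g$ is an $(n+1)$-dimensional vector space of commuting complete contact vector fields. Its *zero level* is
$$Z=\{x\in M\mid X(x)\in\mathcal H_x\ \text{for all }X\in\mathfrak g\}.$$

In the setting of [15], $\mathfrak g=\langle X_{f_0},\dots,X_{f_n}\rangle$. The time-one flows $\exp X$ define an action of the additive group $G=\mathfrak g$. Isotropy groups and algebras are denoted by $G_x$ and $\mathfrak g_x$.

The symplectization $M^\Sigma=\mathcal H^\circ\setminus0\subset T^*M$ carries the tautological form $\theta$, the symplectic form $\omega=-d\theta$ and the Liouville vector field $\Delta$. If $\mathcal H$ is co-oriented, only the positive half is kept. The lifted action preserves $\theta$, and its momentum map
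$$F^\Sigma\colon M^\Sigma\to\mathfrak g^*,\qquad\langle F^\Sigma(\xi),X\rangle=\xi(X),$$
is invariant and homogeneous of degree one.

**Definition 2.2.** Let $\xi\in M^\Sigma$ lie over $x$, and let $K=T_\xi(G\xi)$, which is isotropic. The point $x$ and its orbit are called

- *regular* if $\mathfrak g_\xi=0$;
- *non-degenerate* if the linearizations of the elements of $\mathfrak g_\xi$ form a Cartan subalgebra of $\mathfrak{sp}(K^\omega/K)$;
- *elliptic* if, in addition, this subalgebra is compact.

Regular points count as elliptic. A point where $dF$ has rank $n+1$ is regular. By Williamson's theorem, in suitable symplectic coordinates a Cartan subalgebra of $\mathfrak{sp}(2m,\mathbb R)$ has a basis of quadratic forms $Q_1,\dots,Q_m$, arranged in blocks of three types:

- elliptic: $u_j^2+v_j^2$;
- hyperbolic: $u_jv_j$;
- focus–focus: $u_jv_j+u_{j+1}v_{j+1}$ and $u_jv_{j+1}-u_{j+1}v_j$.

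For $0\le k\le n$ and $m=n-k$, let $V=\mathbb R^k\times\mathbb R^{2m}\times\mathbb R$, with coordinates $y=(p,w,z)$ and $w=(u,v)$. The *model* is $\mathbb R^k\times V$ with the contact form
$$\eta_0=dz-p_i\,dq^i+\tfrac12(u\cdot dv-v\cdot du).$$
For $f=f(y)$, the field $X_f$ is given by

$$\begin{gathered}\dot q=f_p,\qquad \dot p=-f_z\,p,\qquad \dot u=f_v-\tfrac12f_z\,u,\qquad \dot v=-f_u-\tfrac12f_z\,v,\\ \dot z=p\cdot f_p+\tfrac12\,w\cdot f_w-f.\end{gathered}\tag{2}$$

Given *weights* $a_1,\dots,a_m\in(0,1)$, consider the contact dilations
$$\kappa_s(q,p,w,z)=(q,s^2p,sw,s^2z),\qquad \delta_t(q,p,u_j,v_j,z)=(q,tp,t^{a_j}u_j,t^{1-a_j}v_j,tz).$$
A function $f(y)$ has *degree* $j$ if $f\circ\kappa_s=s^jf$, and *weight* $d$ if $f\circ\delta_t=t^df$. In either case it is a polynomial, by Taylor's formula. The finite-dimensional space of functions of weight $d$ is denoted by $\mathcal P_d$. Thus $\mathcal P_1$ consists of the functions

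$$f=c^ip_i+bz+Q(w),\qquad c^i,b\in\mathbb R,\quad Q\circ\delta_t=tQ.\tag{3}$$

For such an $f$, the field $X_f$ commutes with $\delta_t$ and with the translations in $q$. Its integral curves therefore have a uniform existence time, so it is complete.

**Lemma 2.3.** *Let $X_1,\dots,X_k$ be commuting contact vector fields whose values at $x$ are independent and lie in $\mathcal H_x$. Then $k\le n$, and there are coordinates centred at $x$ in which $\mathcal H=\ker\eta_0$ and $X_i=\partial/\partial q^i$. If a contact form $\eta$ preserved by the $X_i$ is given, one can arrange that $\eta=\eta_0$.*

*Proof.* A preserved form exists: in flow-box coordinates for the $X_i$, normalize $\eta$ to equal $1$ on a coordinate field transverse to $\mathcal H$.

The functions $p_i=-\eta(X_i)$ vanish at $x$ and satisfy $\iota_{X_i}d\eta=dp_i$ and $X_i(p_j)=0$. They descend to independent functions in involution on the local symplectic quotient by the Reeb flow. The Carathéodory–Jacobi–Lie theorem [14] completes them to coordinates with $d\eta=dq^i\wedge dp_i+\sum du_j\wedge dv_j$. Define $z$ by $z(x)=0$ and
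$$dz=\eta+p_i\,dq^i-\tfrac12(u\cdot dv-v\cdot du).$$
Then $\eta=\eta_0$ and $X_i(z)=0$. ∎

## 3. Normal forms in the zero level

**Definition 3.1.** An orbit $O=Gx$ is *contracting* if some $g\in G_x$ acts on $T_xM/T_xO$ with all its eigenvalues of modulus less than one. The *basin* of $O$ is the set of points whose orbit closure meets $O$.

For instance, suppose that $O$ is compact and that the flow of some $X\in\mathfrak g$ contracts its normal bundle exponentially. Then $\exp(tX)$ differs from an element of $G_x$ by an element of a fixed compact subset of $G$. Taking $t$ large shows that $O$ is contracting.

**Theorem 3.2.** *Let $O$ be a contracting orbit of dimension $k$, with basin $U$. Then $O\subset Z$, $k\leq n$, and $U$ is the smallest invariant open neighbourhood of $O$. Moreover, there are weights $a_j$, a discrete subgroup $\Gamma\subset\mathbb R^k$ and a contactomorphism*
$$U\cong(\mathbb R^k\times V,\ker\eta_0)/\Gamma,\qquad(q+\gamma,y)\sim(q,\rho_\gamma(y)),$$
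*with the following properties.*

i) *The orbit $O$ corresponds to $\{y=0\}$.*

ii) *The maps $\rho_\gamma$ form an action of $\Gamma$ on $V$ by polynomial automorphisms commuting with $\delta_t$.*

iii) *Every element of $\mathfrak g$ has a Hamiltonian of the form (3), and $p_1,\dots,p_k$ are among these Hamiltonians.*

Three lemmas precede the proof. A function is called *flat* if all its derivatives vanish on $\{y=0\}$.

**Lemma 3.3.** *Let $\phi_s$, $s\in[0,1]$, be a smooth family of germs of maps of $(V,0)$ with a common linear part of spectral radius less than one. Let $B_s(y)$ be a smooth family of square matrices. For every flat vector-valued family $\varepsilon_s$, the equation*
$$S_s-B_s\,(S_s\circ\phi_s)=\varepsilon_s$$
*has exactly one flat solution near $y=0$, and it is smooth in $(s,y)$.*

*Proof.* Choose a norm and a closed ball on which $|\phi_s(y)|\le\vartheta|y|$, with $\vartheta<1$. Put $B^{(j)}_s=B_s(B_s\circ\phi_s)\cdots(B_s\circ\phi_s^{j-1})$ and
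$$S_s=\sum_{j\ge0}B_s^{(j)}\,(\varepsilon_s\circ\phi_s^j).$$
By the chain rule, the derivatives of $\phi_s^j$ and $B_s^{(j)}$ of order at most $l$ in $(s,y)$ are bounded by $C_l^{\,j+1}$. Those of $\varepsilon_s$, evaluated at $\phi_s^j(y)$, are bounded by $C_{l,N}(\vartheta^j|y|)^N$ for every $N$. Hence the series converges with all its derivatives to a flat solution.

If $\varepsilon_s=0$, every flat solution satisfies $S_s=B^{(j)}_s(S_s\circ\phi_s^j)$, which tends to zero by the same bounds. ∎

Let $\mathcal G$ be the group of germs of contactomorphisms of the model which fix the origin and preserve each $\partial/\partial q^i$. For $\psi\in\mathcal G$, write $\psi^*\eta_0=c\,\eta_0$ and $\lambda=c(0)$. Evaluating this identity on $\partial/\partial q^i$ and at the origin gives
$$p_i\circ\psi=c\,p_i,\qquad z\circ\psi=\lambda z+O(|y|^2).$$
Consequently, $\psi^{(s)}=\kappa_s^{-1}\psi\kappa_s$ extends smoothly to $s=0$.

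The limit has the form $(q,\lambda p,Aw,\lambda z+Q(w))$ with $Q$ quadratic, and it multiplies $\eta_0$ by $\lambda$. Thus $A$ multiplies $\sum du_j\wedge dv_j$ by $\lambda$, and then $Q=0$. That is,

$$\psi^{(0)}(q,p,w,z)=(q,\lambda p,Aw,\lambda z).\tag{4}$$

The eigenvalues of $\psi$ normal to $\{y=0\}$ are $\lambda$ and those of $A$.

Suppose now that $g\in\mathcal G$ has all its normal eigenvalues of modulus less than one. The generalized eigenspaces of $A$ for two eigenvalues are symplectically orthogonal unless the product of these eigenvalues is $\lambda$. Hence each eigenvalue has modulus $|\lambda|^a$ with $0<a<1$. After a linear symplectic change of $w$, there are weights such that $A$ commutes with $\delta_t$ and has eigenvalues of modulus $|\lambda|^d$ on the coordinates of weight $d$. These weights are fixed from now on.

**Lemma 3.4.** *The germ $g$ is conjugate in $\mathcal G$ to a global diffeomorphism $\tilde g(q,y)=(q,\phi(y))$ which commutes with $\delta_t$, has linear part $g^{(0)}$, and satisfies $\tilde g^*\eta_0=\lambda\eta_0$.*

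*Proof.* The first step is formal. Assume that $\tilde g$ has the stated properties, that $S$ is a sum of terms of degree at least $3$, and that
$$\psi=\tilde g^{-1}\exp(-X_S)\,g\,\exp(X_S)$$
satisfies $\psi^{(s)}=\mathrm{id}+s^jY+O(s^{j+1})$. For $j=1$ this holds with $\tilde g=g^{(0)}$ and $S=0$.

The field $Y$ is contact and independent of $q$, and $\kappa_s^*Y=s^jY$. Hence $Y=X_\varepsilon$, with $\varepsilon$ of degree $j+2$. By (1), adding to $S$ a term $S'$ of degree $j+2$ replaces $\varepsilon$ by
$$\varepsilon+S'-\lambda^{-1}S'\circ g^{(0)}.$$
The operator $S'\mapsto\lambda^{-1}S'\circ g^{(0)}$ preserves degrees and weights, and its eigenvalues on $\mathcal P_d$ have modulus $|\lambda|^{d-1}$. One can therefore achieve $\varepsilon\in\mathcal P_1$.

As its degree is at least $3$, this $\varepsilon$ depends only on $w$. By (2), the map $\tilde g\exp(X_\varepsilon)$ again has the stated properties, and using it in place of $\tilde g$ raises $j$ by one. Since $\mathcal P_1$ is finite-dimensional, $\tilde g$ changes only finitely often. Realizing the resulting series $S$ by Borel's lemma, one may assume that $g=\tilde g\psi$ with $\psi-\mathrm{id}$ flat.

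The second step removes $\psi$. The path $g_s=\tilde g\psi^{(s)}$ joins $\tilde g$ to $g$ in $\mathcal G$, and $(Tg_s)^{-1}\partial_sg_s=X_{\varepsilon_s}$ with $\varepsilon_s$ flat. Write $g_s^*\eta_0=c_s\eta_0$, and let $\phi_s$ be the map induced by $g_s$ on $V$. Lemma 3.3 gives a flat solution of
$$c_s^{-1}S_s\circ\phi_s-S_s=\varepsilon_s.$$
By (1), this means that $g_s^*X_{S_s}-X_{S_s}=X_{\varepsilon_s}$. The isotopy $\Phi_s\in\mathcal G$ generated by $X_{S_s}$ then satisfies $\partial_s(\Phi_s^{-1}g_s\Phi_s)=0$. Hence $\Phi_1^{-1}g\Phi_1=\tilde g$. ∎

**Lemma 3.5.** *Let $f$ be a germ of a function at $0\in V$. If $\chi(\phi^*)f=0$ for a non-zero real polynomial $\chi$ whose roots all have modulus $|\lambda|^d$, then $f\in\mathcal P_d$.*

*Proof.* The operator $\phi^*$ preserves each $\mathcal P_{d'}$. It is block triangular there with respect to the ordinary polynomial degree, with diagonal blocks given by the linear part of $\phi$. Its eigenvalues on $\mathcal P_{d'}$ thus have modulus $|\lambda|^{d'}$.

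It follows that the Taylor components of $f$ of weight $d'\ne d$ vanish. Hence $f=f_d+f_\infty$, where $f_d\in\mathcal P_d$, the germ $f_\infty$ is flat, and $\chi(\phi^*)f_\infty=0$. The flat vector $S=(f_\infty\circ\phi^l)_{0\le l<\deg\chi}$ satisfies $S=B\,(S\circ\phi)$, where $B$ is the inverse of the companion matrix of $\chi$. It vanishes by Lemma 3.3. ∎

*Proof of Theorem 3.2.* Let $g\in G_x$ be as in Definition 3.1. The map $T_xg$ is the identity on $T_xO$, which is a proper subspace of $T_xM$, so $|\det T_xg|<1$. If $x\notin Z$, then $T_xg$ would act trivially on $T_xM/\mathcal H_x$, hence symplectically on $\mathcal H_x$, and would have determinant one. Therefore $O\subset Z$.

Choose a basis $X_1,\dots,X_k$ of a complement of $\mathfrak g_x$. Lemmas 2.3 and 3.4 give a local contactomorphism $\Psi$ from the model to $M$, with $\Psi(0)=x$, in which $X_i=X_{p_i}$ and $g=\tilde g$. The Hamiltonian $f$ of an element of $\mathfrak g$ is independent of $q$, and it satisfies $f\circ\phi=\lambda f$ by (1). Lemma 3.5 shows that $f\in\mathcal P_1$. In particular, $X_f$ extends to a complete $\tilde g$-invariant field on the model.

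The next step is to extend $\Psi$. On $\mathbb R^k\times B$, where $B$ is a small ball contracted by $\phi$, put $\Psi(q,y)=\exp(q^iX_i)\Psi(0,y)$. Since $\phi$ commutes with $\delta_t$, one has $\phi^j(y)\to0$ for every $y\in V$. The formula $\Psi=g^{-j}\Psi\tilde g^j$ thus defines a $G$-equivariant local contactomorphism on the whole model.

Its image is open, invariant and contains $O$. Every set with these three properties contains $U$. Conversely, $g^j\Psi(q,y)\to\Psi(q,0)\in O$, so the image equals $U$.

Let $\Gamma=\{\gamma\in\mathbb R^k\mid\Psi(\gamma,0)=x\}$. For $\gamma\in\Gamma$, the germ of $\exp(\gamma^iX_i)$ at $x$ reads $(q+\tau(y),\rho_\gamma(y))$ in the chart, and it commutes with $\tilde g$. Hence $\tau\circ\phi=\tau$, which gives $\tau=\tau(0)=0$, and $\rho_\gamma^*$ commutes with $\phi^*$.

Apply Lemma 3.5 to the pullback by $\rho_\gamma$ of a coordinate of weight $d$, with $\chi$ the characteristic polynomial of $\phi^*|_{\mathcal P_d}$. It follows that $\rho_\gamma$ is polynomial and commutes with $\delta_t$. Clearly $\rho_{\gamma+\gamma'}=\rho_\gamma\rho_{\gamma'}$. The identity $\Psi(q+\gamma,y)=\Psi(q,\rho_\gamma(y))$ holds for small $y$, and applying powers of $g$ extends it to all $y$.

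It remains to show that $\Psi$ is injective modulo $\Gamma$. If $\Psi(q,y)=\Psi(q',y')$, then $\Psi(q,\phi^jy)=\Psi(q',\phi^jy')$ for all $j$. Letting $j\to\infty$ gives $q'-q\in\Gamma$, so one may assume that $q'=q$. Since $\Psi$ is injective near $(q,0)$, one gets $\phi^jy=\phi^jy'$ for large $j$, and hence $y=y'$. ∎

**Theorem 3.6.** *Every non-degenerate orbit $O\subset Z$ is contracting. In Theorem 3.2 one can then take all the weights equal to $1/2$, and the space of Hamiltonians of $\mathfrak g$ is exactly*
$$\langle\, z,\ p_1,\dots,p_k,\ Q_1,\dots,Q_m\,\rangle,$$
*where $Q_1,\dots,Q_m$ is a Williamson basis. The maps $\rho_\gamma$ can be taken to be diagonal with entries $\pm1$. They can be taken to be trivial if $\mathcal H$ is co-orientable and there is no hyperbolic block.*

*Proof.* Apply Lemma 2.3 to a basis of a complement of $\mathfrak g_x$. By (2), each $X_f\in\mathfrak g_x$ has
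$$f=b_fz+Q_f(w)+(\text{terms of degree}\ge3),$$
with $Q_f$ quadratic. Its lift takes the value $b_f\Delta$ at a point $\xi$ over $x$.

Since $F^\Sigma(\xi)=0$, the vector $\Delta(\xi)$ belongs to $K^\omega$. It is fixed by $G_\xi$, whereas a Cartan subalgebra of the symplectic algebra annihilates no non-zero vector. Hence $\Delta(\xi)\in K$, that is, some $b_f$ is non-zero. Then $K=\langle\Delta,\partial/\partial q^i\rangle$, and $K^\omega/K$ is the $w$-space. By hypothesis, $\mathfrak c=\{Q_f\mid b_f=0\}$ is a Cartan subalgebra.

The fields $X_{b_fz+Q_f}=\lim_{s\to0}\kappa_s^*X_f$ commute with each other and with $X_z$. So every $Q_f$ commutes with $\mathfrak c$, and hence belongs to it. Consequently there is an $X_h\in\mathfrak g_x$ with $b_h=1$ and $Q_h=0$.

Its time-one flow $g$ satisfies $g^{(0)}=\kappa_{e^{-1/2}}$. Thus $O$ is contracting, with weights $1/2$. In the coordinates of Theorem 3.2 there are no terms of degree at least $3$, so the Hamiltonians of $\mathfrak g_x$ form $\mathbb Rz\oplus\mathfrak c$.

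Each $\rho_\gamma$ now commutes with $\kappa_s$. It therefore has the form (4), with $A$ commuting with $\mathfrak c$. Such an $A$ preserves the Williamson blocks, on which it acts as follows:

- on an elliptic block, as a complex number $a$ with $|a|^2=\lambda$;
- on a hyperbolic block, as $\operatorname{diag}(a,\lambda/a)$ with $a\in\mathbb R^\times$;
- on a focus–focus block $\mathbb C\oplus\mathbb C$, as $(a,\lambda/\bar a)$ with $a\in\mathbb C^\times$.

Hence $\rho_\gamma=\epsilon_\gamma\exp(Y_\gamma)$, with $Y_\gamma\in\mathfrak g_x$ and $\epsilon_\gamma$ a diagonal sign matrix. If $\mathcal H$ is co-orientable, then $\lambda>0$ because $G$ is connected. In that case one can take $\epsilon_\gamma=1$ when there is no hyperbolic block.

Choose a linear map $Y\colon\mathbb R^k\to\mathfrak g_x$ with $Y(\gamma)=Y_\gamma$ on a basis of $\Gamma$. Repeat the construction with $X_i-Y(e_i)$ in place of $X_i$, where $(e_i)$ is the standard basis. For each basis element $\gamma$, the new $\rho_\gamma$ is an involution, and it is trivial if $\epsilon_\gamma=1$. By the list above, it is a diagonal sign matrix. ∎

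## 4. Liouville–Arnol'd theorem

For a regular point $x\notin Z$, let $r(x)$ be the rank of the discrete group $G_x$. An *action-angle neighbourhood* of its orbit is an invariant open neighbourhood $\mathbb T^r\times\mathbb R^{n+1-r}\times B$, with coordinates $(\varphi^0,\dots,\varphi^n,p)$, such that:

- the orbits are the sets $\{p=\mathrm{const}\}$;
- $\mathcal H=\ker\big(A_\alpha(p)\,d\varphi^\alpha\big)$;
- each $X\in\mathfrak g$ reads $\Omega^\alpha(p)\,\partial/\partial\varphi^\alpha$.

Dividing by a non-vanishing $A_\alpha$ yields the Darboux coordinates of [15].

**Theorem 4.1 (Liouville–Arnol'd theorem).** *Let $x$ be a regular point of an integrable contact system, with orbit $O$.*

i) *If $x\in Z$, then $O\cong\mathbb R^n/\Gamma$ is Legendrian. Its basin is the quotient of $(\mathbb R^{2n+1},\ker(dz-p_i\,dq^i))$ by $(q,p,z)\sim(q+\gamma,\epsilon_\gamma p,\epsilon_\gamma z)$, where $\epsilon\colon\Gamma\to\{\pm1\}$ is a character, trivial if $\mathcal H$ is co-orientable. On the basin, each $X\in\mathfrak g$ reads*
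$$\dot q=c,\qquad\dot p=-bp,\qquad\dot z=-bz,$$
*with $c$ and $b$ constant.*

ii) *If $x\notin Z$, then $O$ has an action-angle neighbourhood if and only if $r$ is constant near $x$.*

iii) *The condition in ii) holds on an open dense subset of the regular points outside $Z$. It holds if $O$ is compact, and also if $\overline O$ contains a non-degenerate point of $Z$. In particular, it holds whenever $\overline O$ is compact and consists of regular or elliptic points.*

The triviality hypothesis of [4, 15] is used there to make $F^\Sigma$ a trivial bundle. This forces $r$ to be constant, so ii) contains the action-angle theorem of those works.

**Lemma 4.2.** *An elliptic point $x\notin Z$ does not belong to the closure of any orbit other than its own.*

*Proof.* Choose $X_0\in\mathfrak g$ transverse to $\mathcal H$ at $x$, positively if $\mathcal H$ is co-oriented. On the invariant open set where this holds, the condition $\eta(X_0)=1$ defines an invariant contact form, that is, an equivariant section of $M^\Sigma$. It thus suffices to show that the fibre of $F^\Sigma$ through $\xi=\eta_x$ coincides with $G\xi$ near $\xi$.

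Take Darboux coordinates $(q,p,w)$ centred at $\xi$ in which, up to constants, the $p_i$ are the components of $F^\Sigma$ along a complement of $\mathfrak g_\xi$. All components of $F^\Sigma$ are independent of $q$. By ellipticity, one of them restricted to $\{p=0\}$ has a critical point at $w=0$ with definite Hessian. The fibre is therefore locally $\{p=0,\ w=0\}$. ∎

*Proof of Theorem 4.1.* Statement i) is the case $m=0$ of Theorem 3.6.

The condition in ii) is clearly necessary. For the converse, take $X_0$ and $\eta$ as in Lemma 4.2, and a basis $X_1,\dots,X_n$ of $\{X\in\mathfrak g\mid X(x)\in\mathcal H_x\}$. The field $X_0$ is the Reeb field of $\eta$. Lemma 2.3 gives coordinates with $\eta=dz-p_i\,dq^i$, where the functions $p_i=-\eta(X_i)$ are $G$-invariant.

Let $\varsigma(p)$ be the point with $q=z=0$, and let $\Pi_p\subset\mathbb R^{n+1}$ be its isotropy group. The local diffeomorphism $\Psi(t,p)=\exp(t^\alpha X_\alpha)\varsigma(p)$ satisfies
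$$\Psi^*\eta=dt^0-p_i\,dt^i.$$
It identifies $(t,p)$ with $(t',p')$ exactly when $p=p'$ and $t-t'\in\Pi_p$.

By the inverse function theorem, a basis of $\Pi_0$ extends to smooth independent vectors $\nu_0(p),\dots,\nu_{r-1}(p)\in\Pi_p$. In particular, $r$ is lower semicontinuous. Translation by $\nu_\alpha$ preserves $\Psi$, so

$$d\nu_\alpha^0=p_i\,d\nu^i_\alpha.\tag{5}$$

If $r$ is constant, these vectors generate $\Pi_p$ for small $p$. Otherwise, along a sequence $p\to0$, there would be non-zero elements $c^\alpha\nu_\alpha(p)\in\Pi_p$ with $|c^\alpha|\le1/2$. A subsequence would converge to an element of $\Pi_0$ with coefficients in the same range, that is, to zero. This contradicts the injectivity of $\Psi$ near the origin.

Complete the $\nu_\alpha$ to a basis by constant vectors, which also satisfy (5), and put $t=\varphi^\alpha\nu_\alpha(p)$. Then $\Psi^*\eta=(\nu^0_\alpha-p_i\nu_\alpha^i)\,d\varphi^\alpha$, which proves ii).

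A bounded, integer-valued, lower semicontinuous function is locally constant on an open dense set. It is also constant near every point where it is maximal, which covers compact orbits.

Suppose next that $\overline O$ contains a non-degenerate orbit $O'\subset Z$. Then $x$ lies in the basin $U$ of Theorem 3.6. Let $x'\in U\setminus Z$ be regular, and let $g\in G_{x'}$. Since $g$ fixes $\lim_{t\to\infty}\exp(tX_z)x'\in O'$, it acts on the model by a map of the form (4) commuting with $\mathfrak c$.

This map multiplies all the Hamiltonians by $\lambda$, so $\lambda=1$ because $x'\notin Z$. By regularity, $x'$ has a non-zero component in every Williamson block. The list in the proof of Theorem 3.6 then gives $A=1$. Thus $G_{x'}$ is the kernel of the action on $U$, and it does not depend on $x'$.

Finally, let $\overline O$ be compact and elliptic. Either it meets $Z$, or it equals $O$ by Lemma 4.2. ∎

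The compact non-degenerate orbits outside $Z$ reduce to the symplectic case. The theorem of Miranda and Zung [18] states the following. A finite covering of a neighbourhood of a compact non-degenerate orbit of an integrable Hamiltonian system is symplectomorphic to a neighbourhood of $\mathbb T^{l+1}\times\{0\}$ in $T^*\mathbb T^{l+1}\times\mathbb R^{2m}$. In the coordinates $(\varphi^\alpha,I_\alpha,w)$, the singular Lagrangian fibration is that of $(I_\alpha,Q_j)$, for a Williamson basis $(Q_j)$.

**Proposition 4.3.** *Let $O\not\subset Z$ be a compact non-degenerate orbit of dimension $l+1$. A finite covering of a neighbourhood of $O$ has coordinates $(\varphi,I_1,\dots,I_l,w)$, with $\varphi\in\mathbb T^{l+1}$, in which $\mathcal H$ is the kernel of*
$$I_\alpha\,d\varphi^\alpha+\tfrac12(u\cdot dv-v\cdot du),\qquad I_0\ \text{a non-zero constant}.$$
*The Hamiltonians of $\mathfrak g$ are independent of $\varphi$ and Poisson commute with the $Q_j$.*

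*Proof.* Apply the theorem just quoted to an orbit $G\xi\cong O$ in $M^\Sigma$. One has
$$\mathcal L_{\partial/\partial\varphi^\alpha}\theta=d(\Delta I_\alpha-I_\alpha).$$
On the dense regular set, $I_\alpha$ is locally a function of $F^\Sigma$, and hence so is $\Delta I_\alpha$. Thus $\mathcal L^2_{\partial/\partial\varphi^\alpha}\theta=0$. As the flow is periodic, it preserves $\theta$.

After adding constants, $I_\alpha=\theta(\partial/\partial\varphi^\alpha)=\Delta I_\alpha$. Consequently
$$\theta=I_\alpha\,d\varphi^\alpha+\tfrac12(u\cdot dv-v\cdot du)+dS(I,w).$$
Since $O\not\subset Z$, one may assume that $I_0(\xi)\ne0$. The hypersurface $\{I_0=I_0(\xi)\}$ is transverse to $\Delta$, so it is identified with a covering of a neighbourhood of $O$. On it, replace $\varphi^0$ by $\varphi^0+S/I_0$. ∎

## 5. Integrable systems on closed manifolds

In this section $M$ is closed, connected and co-oriented, and all its points are elliptic. An *isomorphism* is a co-orientation preserving contactomorphism that intertwines the actions of $\mathfrak g\cong\mathbb R^{n+1}$.

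If $Z=\emptyset$, the system is conservative. Indeed, $\{|F^\Sigma|=1\}$ defines an invariant contact form, and all orbits are tori by Lemma 4.2. The other case is described by the following data.

**Definition 5.1.** A *gluing datum* consists of:

i) a lattice $\Pi$ in a hyperplane $\mathfrak t\subset\mathfrak g$, and a subset $\{\ell_1,\dots,\ell_m\}$ of a basis of $\Pi$, which defines the cone $C=\{P\in\mathfrak g^*\mid\langle P,\ell_j\rangle\ge0\text{ for all }j\}$;

ii) two vectors $h_+,h_-\in\mathfrak g$ lying strictly on opposite sides of $\mathfrak t$;

iii) a smooth map $\beta\colon C\setminus\{0\}\to\mathfrak g/\Pi$, taken modulo constants, such that

$$\langle P,d\beta\rangle=\langle dP,h_--h_+\rangle.\tag{6}$$

One solution of (6) is the differential of $\langle P,h_--h_+\rangle\log|P|$. Locally, the others differ from it by differentials of homogeneous functions of degree one.

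**Theorem 5.2.** *Assume that $Z\ne\emptyset$.*

i) *The set $Z$ consists of exactly two orbits $O_\pm$, both tori of the same dimension $k\le n$. The basin of $O_\pm$ is $M\setminus O_\mp$.*

ii) *The isomorphism classes of such systems, with $O_\pm$ labelled, correspond bijectively to the gluing data, with $m=n-k$.*

iii) *Unless $n=k=1$, the manifold $M$ is contactomorphic to $\mathbb T^k\times\mathbb S^{2n+1-k}$, the contact boundary of $T^*\mathbb T^k\times\mathbb C^{n+1-k}$. Every $k\in\{0,\dots,n\}$ occurs.*

iv) *If $n=k=1$, then $M$ is a principal circle bundle over $\mathbb S^2$, and every Euler number occurs.*

*Proof.* **The models.** Given $\Pi$ and the $\ell_j$, let $(Y,\theta_0)$ be the reduction at zero of $T^*(\mathfrak g/\Pi)\times\mathbb C^m$, with its standard primitive, by the antidiagonal action of the torus generated by the $\ell_j$. Choosing $h\notin\mathfrak t$ and completing the $\ell_j$ to a basis of $\Pi$ gives
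$$Y=T^*(\mathbb R\times\mathbb T^k)\times\mathbb C^m,\qquad\theta_0=P_0\,dq^0+P_i\,dq^i+\tfrac12\operatorname{Im}(\overline W\cdot dW),$$
with $h=\partial/\partial q^0$. The momentum map $\mu$ of $Y$ has image $C$, and its fibres are the orbits.

Let $N_h=\mathbb T^k\times V$ be the elliptic model of Theorem 3.6, with $w_j=u_j+iv_j$, $h=X_z$ and $\ell_j=X_{-\pi|w_j|^2}$. The substitution
$$q^0=\log\sigma,\qquad P_0=-\sigma z,\qquad P_i=-\sigma p_i,\qquad W=\sqrt\sigma\,w$$
identifies its symplectization $(N_h\times\mathbb R_+,\sigma\eta_0)$ with $(Y,\theta_0-d\langle\mu,h\rangle)$.

**Proof of i).** By Theorem 3.6, the basin of an orbit $O\subset Z$ meets $Z$ only in $O$. So the orbits in the compact set $Z$ are open in $Z$, hence compact, and each basin is some $N_h$.

Fix such an orbit $O_+$, with basin $U_+\cong N_{h_+}$, and put $T=\mathfrak t/\Pi$. For $x\in U_+\setminus O_+$, let $E$ be the limit set of $\exp(th_+)Tx$ as $t\to-\infty$. It is non-empty, connected and disjoint from $U_+$, and
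$$\overline{Gx}=Gx\cup O_+\cup E.$$
By Lemma 4.2, $E$ lies in $Z$, and hence in a single orbit. Thus $x$ belongs to exactly one basin besides $U_+$. Since basins are open and $U_+\setminus O_+$ is connected, this basin $U_-\cong N_{h_-}$ is the same for all $x$. By symmetry,
$$U_+\setminus O_+=U_-\setminus O_-.$$

On this set, $\Pi$ is the generic isotropy group and $C\setminus\{0\}$ is the image of $F^\Sigma$. The $\ell_j$ are the primitive inward normals of $C$. These objects, and hence $k$, are therefore the same for both basins.

Write $h_+\equiv-c\,h_-$ modulo $\mathfrak t$. Then $c>0$, because $E\subset O_-$. So the complement in $U_+$ of a compact disc bundle around $O_+$ is relatively compact in $U_-$. The open set $U_+\cup U_-$ is thus compact, and it equals $M$.

**Proof of ii).** The transition between the two symplectizations is an equivariant diffeomorphism $\Theta$ of $Y\setminus\mu^{-1}(0)$ preserving $\mu$. Restrict it to the slice where $q=0$ and $W$ is real. There, its $q$-components are even in every $W_l$, while $W_j\circ\Theta$ is odd in $W_j$ and even in the other $W_l$.

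By Whitney's theorem [22], a smooth function that is even in a variable is a smooth function of its square. Hence the $q$-components and the quotients $(W_j\circ\Theta)/W_j$ are smooth functions of $\mu$, and the quotients have modulus one. By equivariance,
$$\Theta(\xi)=\beta(\mu(\xi))\cdot\xi$$
for a smooth map $\beta\colon C\setminus\{0\}\to\mathfrak g/\Pi$.

Such a map satisfies $\Theta^*\theta_0=\theta_0+\mu^*\langle P,d\beta\rangle$. So it pulls $\theta_0-d\langle\mu,h_-\rangle$ back to $\theta_0-d\langle\mu,h_+\rangle$ exactly when (6) holds.

Conversely, a gluing datum yields an equivariant contactomorphism $N_{h_+}\setminus O_+\to N_{h_-}\setminus O_-$. The flow of $h_+$ contracts the first model and expands the second. The glued manifold is therefore Hausdorff and compact, and all its points are elliptic.

The vectors $h_\pm$ are intrinsic. Each is the only element of the isotropy algebra of $O_\pm$ whose linearization has real spectrum and acts as $-1$ on $TM/\mathcal H$.

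By the argument used for $\Theta$, an automorphism of $N_h$ is given by a smooth $\beta_0\colon C\to\mathfrak g/\Pi$ with $\langle P,d\beta_0\rangle=0$. Lift $\beta_0$ to $\mathfrak g$ and put $S=\langle P,\beta_0\rangle$. Then $dS=\beta_0$, so $S$ is homogeneous of degree one by Euler's identity. Hence $\beta_0$ is homogeneous of degree zero and continuous at the origin, that is, constant. This proves ii).

**Proof of iii).** Unless $n=k=1$, the set $C\setminus\{0\}$ is simply connected, so $\beta$ lifts to $\mathfrak g$. Consider two systems with the same $n$ and $k$. After a linear automorphism of $\mathfrak g$, they share $\Pi$, the $\ell_j$ and the side of $\mathfrak t$ containing $h_+$.

Equation (6) is linear in $(h_+,h_-,\beta)$. Linear interpolation therefore gives a smooth family of gluing data, and hence a smooth family of closed contact manifolds. By the theorems of Ehresmann and Gray, its ends are contactomorphic.

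It remains to give one example for each $k$. On $T^*\mathbb T^k\times\mathbb C^m\times\mathbb C$, with coordinates $(q,P,W,\zeta)$ and with $\mathbb T^k\times\{0\}$ removed, consider
$$P_i,\qquad|W_j|^2,\qquad f_0=(\operatorname{Re}\zeta)\big(|P|^2+|W|^4+|\zeta|^4\big)^{1/4}.$$
These functions commute and are homogeneous of degree one for the standard Liouville field. Since $\partial f_0/\partial(\operatorname{Re}\zeta)>0$, the only singularities are the elliptic ones at $W_j=0$. The zero level of the induced contact system consists of two $k$-tori.

**Proof of iv).** The circle $T$ acts freely, and the quotient is the union of two discs. The clutching function is homotopic to $\beta$ restricted to $\{|P|=1\}$, under the homotopy equivalence $\mathfrak g/\Pi\simeq T$. Adding to $\beta$ the differential of $\frac{\arg P}{2\pi}\langle P,\gamma\rangle$, with $\gamma\in\Pi$, preserves (6) and changes its degree arbitrarily. ∎

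**Remark 5.3.** If $\mathcal H$ is not co-orientable, the theorem applies to the co-orientation double cover. The deck transformation gives $C=-C$. Hence $k=n$, and the system is regular everywhere.

## 6. Other results on contact integrability

The closest earlier results, and the sources of the methods used above, are the following.

- Action-angle coordinates around compact regular leaves outside $Z$ are due to Banyaga and Molino [2], Jovanović [10, 11] and Zung [23]; see also Khesin and Tabachnikov [12]. That case of Theorem 4.1 is not new. Non-compact leaves were treated under a triviality hypothesis in [4, 15], following the symplectic theorem of [7]. The proof of Theorem 4.1 ii) adapts the period lattice argument of Duistermaat [5].

- Tong, Li and Zhao [20] linearize analytic contact flows near Diophantine Legendrian tori with non-zero mean damping. Calleja, Celletti and de la Llave [3] had treated the conformally symplectic case. These results do not need integrability. Section 3 uses it to dispense with analyticity and arithmetic conditions, and to allow orbits that are non-compact, resonant or of lower dimension.

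- Lemma 3.4 follows the scheme of Poincaré–Dulac and Sternberg [19]. Contact versions at a fixed point are due to Lychagin [16] and to Banyaga, de la Llave and Wayne [1], whose deformation method is used here. The polynomial nature of the centralizer of a contraction is classical; see [8].

- Non-degenerate symplectic singularities were linearized by Eliasson [6] and by Miranda and Zung [18]. Those theorems are local and normalize the fibration. Theorem 3.6 does not rely on them, holds on the whole basin and normalizes the integrals themselves. Proposition 4.3 is Miranda's contact normal form [17] without her assumption that the Reeb flow is a circle action. The invariance of $\theta$ in its proof is an instance of the principle developed in [23].

- Closed contact toric manifolds were classified by Banyaga and Molino [2] and by Lerman [13]. They have $Z=\emptyset$, and Theorem 5.2 is the dissipative counterpart. The description of $\Theta$ is a case of a lemma of Haefliger and Salem [9]. The logarithmic term in $\beta$ parallels that in Vũ Ngọc's focus–focus invariant [21].

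## 7. Examples

**Example 7.1 (the condition in Theorem 4.1 ii) can fail).** On $\mathbb R^2\times\mathbb R/\mathbb Z$ with $\eta=dz-p\,dq$, take $f_0=1$ and $f_1=p^2+q^4-q^2$. The orbits are the products of the planar orbits of $f_1$ with the circle. Over a homoclinic loop, the orbit is regular and $r=1$, whereas $r=2$ on the nearby levels. The closure of this orbit is compact and non-degenerate. So "elliptic" cannot be weakened to "non-degenerate" in the last claim of Theorem 4.1.

**Example 7.2 (polynomial terms are needed).** For $n=1$ and $k=0$, take $f_0=z+\frac16uv$ and $f_1=u^3$. The flow of $X_{f_0}$ is $\delta_{e^{-t}}$ with $a_1=1/3$. Thus the origin is contracting, and the two fields commute. The field $X_{f_1}$ has zero linear part, so the system cannot be linearized.

**Example 7.3 (asymptotic stability is not enough).** On $\mathbb T^1\times\mathbb R^2$ with $\eta=dz-p\,dq$, put $\varrho=p^2+z^2$, $f_0=p$ and $f_1=ze^{-1/\varrho}$. By (2), $X_{f_1}(\varrho)=-2\varrho\,e^{-1/\varrho}$, so the orbit $\{\varrho=0\}$ is globally asymptotically stable. Yet $f_1$ is flat along it and is not locally zero. Hence $f_1$ is not polynomial in any chart around a point of this orbit.

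**Example 7.4 (ellipticity is needed in Theorem 5.2).** The functions $u_\alpha v_\alpha$ on $(\mathbb R^{2n+2}\setminus\{0\})/\{\pm1\}$ define a non-degenerate system on $\mathbb{RP}^{2n+1}$ whose zero level has more than two orbits. For $n\ge2$, this manifold does not appear in Theorem 5.2.

## 8. Conclusions and further work

Theorem 4.1 decides, for every regular orbit of a complete system, whether a Liouville–Arnol'd model exists. Theorem 3.6 and Proposition 4.3 together provide a model for every compact non-degenerate orbit, at any level of the integrals.

Two problems are not solved here. The first is to extend Theorem 5.2 to systems with hyperbolic or focus–focus singularities. The second is to describe the degenerate orbits in $Z$ that are not contracting, for which Example 7.3 rules out a general polynomial model.
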